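# The space–time–stretch trade-off for distance oracles in sparse graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $0\le q\le p$, every weighted undirected graph has a distance oracle with space $\tilde O(mn^p)$, query time $\tilde O(n^q)$ and stretch less than $2/(p+q)+3$. With space $\tilde O(mn^{1/k})$ and query time $\tilde O(n^{1/k})$ we obtain stretch $k$ for every $k$. This was known only for $k\le5$, and the best bound for large $k$ was $\frac65k+7$. We also prove that stretch $2/(p+q)-5$ is necessary in the pivot model of Kadria and Roditty. This lower bound is unconditional. Previously, even the Thorup–Zwick case $q=0$ was known to be optimal in that model only under the girth conjecture.

## 1. Introduction

Let $G$ be an undirected graph with $n$ vertices, $m\ge n-1$ edges and nonnegative edge lengths $\ell$. A distance oracle has *stretch* $\alpha$ if its answers satisfy $d(u,v)\le\hat d(u,v)\le\alpha\, d(u,v)$. We study the following question: what stretch is possible in a sparse graph with space $\tilde O(n^{1+p})$ and query time $\tilde O(n^q)$? Throughout, $p,q,k,\alpha$ are constants.

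### Previous results

**Upper bounds.** Thorup and Zwick [TZ] obtain stretch $2k-1$ for $p=1/k$ and $q=0$.

For $p=q=1/k$, stretch $k$ was obtained for $k=2,3$ by Agarwal, Godfrey and Har-Peled [AGH], and for $k=4,5$ by Kadria and Roditty [KR25]. The latter paper gives stretch $2k-5$ for $k\ge5$ and asks for which $k$ stretch $k$ is possible (its Problem 1). Chechik, Lifshitz, Kadria and Roditty [CLKR] recently lowered the leading coefficient, obtaining stretch $\frac65k+7$ with space and preprocessing time $\tilde O(mn^{1/k})$.

For $q\le p$, the best known stretch was therefore $\min\{2/p,\ 6/(5q)\}\pm O(1)$.

**Lower bounds.** The cell-probe bound of [SVY] gives nothing for polynomial query time. We use the following model from [KR26], where it is called a $T$-pivot $1$-hop oracle.

**Definition.** An *$(S,T)$-table oracle* gives each vertex $u$ a set $Q(u)$ of at most $T$ pivots and stores the distances of at most $S$ vertex pairs. Its answer to $(u,v)$ is the minimum of
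$$d(u,w)+d(w,w')+d(w',v)$$
over all $w\in Q(u)$ and $w'\in Q(v)$ such that $w=w'$ or $\{w,w'\}$ is stored.

The pivots and the table may be chosen arbitrarily. The model includes the oracles of [TZ], [PR] and [CLKR]. It also includes any oracle that explores $T$ vertices from each endpoint separately and joins the two searches at a common vertex or by a stored distance.

For $S=n^{1+p}$ and $T=n^q$, Kadria and Roditty [KR26] prove $\alpha\ge\frac{2}{p+2q}-1$ under a constant-degree form of the Erdős girth conjecture. Unconditionally, they prove $\alpha\ge\frac{8}{5(p+2q)}-1$.

### New results

**Theorem 1 (upper bound).** Let $p,q\in[0,1]$ with $p+q>0$. Every graph has a distance oracle with space $\tilde O(mn^p+n^{1+q})$, query time $\tilde O(n^q)$ and stretch
$$2\left\lceil\frac{1-p}{p+q}\right\rceil+1 .$$
If $p=q=1/k$ for an integer $k\ge1$, stretch $k$ is achieved. The expected preprocessing time is $\tilde O(mn^{p+q})$. The construction gives an $(\tilde O(mn^p),\tilde O(n^q))$-table oracle with the same stretch.

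**Theorem 2 (lower bound).** Let $p,q\ge0$ and $\alpha\ge1$ satisfy $(\alpha+5)(p+q)<2$. For every large $n$, some unweighted graph with $n$ vertices and $O(n)$ edges has no $(n^{1+p},n^q)$-table oracle of stretch $\alpha$.

The hypothesis is a strict inequality, so Theorem 2 also tolerates polylogarithmic factors in $S$ and $T$. Hence the optimal stretch $\alpha^*$ of $(\tilde O(n^{1+p}),\tilde O(n^q))$-table oracles on sparse graphs satisfies
$$\frac2{p+q}-5\ \le\ \alpha^*\ <\ \frac2{p+q}+3 .$$
Up to an additive constant, it depends only on the product $ST$. For $q\le p$, it is attained by a data structure with total space $\tilde O(S)$ and query time $\tilde O(T)$.

There are three further consequences.

* Problem 1 of [KR25] has a positive answer for every $k$ when $m=\tilde O(n)$.
* Every weighted graph has a $3$-hop hopset of stretch $k$ and size $\tilde O(mn^{1/k})$: take the table and the vertex–pivot pairs as edges. The previous $3$-hop stretch was $\frac65k+7$ [CLKR].
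* Hub labelings with $\tilde O(n^{1/k})$ hubs per vertex need stretch at least $2k-5$, since they are table oracles with an empty table. By centroid decomposition, the same holds for covers by subtrees of $G$ in which each vertex lies in $\tilde O(n^{1/k})$ trees. Thus the stretch $2k-1$ of [TZ] is optimal for both up to an additive $4$, without the girth conjecture.

We also improve the bounds for preprocessing time $\tilde O(mn^{1/k})$.

**Theorem 3 (fast preprocessing).** In expected time $\tilde O(mn^{1/k})$ one can build an oracle with

1. stretch $k+9$ and query time $\tilde O(n^{2/k})$; or
2. stretch $(4-2\sqrt2)k+9<1.172k+9$ and query time $\tilde O(n^{1/k})$.

Part 1 gives a $(k+9)$-approximation for $n$-pairs shortest paths in time $\tilde O(mn^{1/k}+n^{1+2/k})$. This answers Question 4 of [CLKR] for weighted graphs, up to the constant $9$. Leading coefficient $1$ was known only for unweighted graphs, with an additive error in the distance.

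**What is not proved.** Theorem 2 concerns table oracles, not arbitrary data structures. The question of [DJVW], whether $n$ given distances can be $k$-approximated in total time $\tilde O(mn^{1/k})$, remains open for sparse graphs.

## 2. Levels and lists

For the upper bounds we treat components separately and assume $G$ is connected. We use a fine version of the Thorup–Zwick hierarchy.

Let $\Lambda=\lceil\log_2n\rceil$. Give each vertex $w$ an independent *level* $\lambda(w)\in\{0,1/\Lambda,\dots,1\}$ with $\Pr[\lambda(w)\ge i/\Lambda]=2^{-i}$. Put
$$\phi_x(r)=\max\{\lambda(w):d(x,w)\le r\},$$
and let $\operatorname{top}(x,r)$ be a vertex attaining the maximum. For $c\ge0$ define the list
$$L_c(x)=\{w:\ \phi_x(d(x,w))\le\lambda(w)+c\}.$$
The list $L_0$ is essentially a least-element list [Coh], and $L_{1/k}$ plays the role of a Thorup–Zwick bunch. The definitions and the triangle inequality give four facts.

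* **(F1)** $\operatorname{top}(x,r)\in L_0(x)\subseteq L_c(x)$.
* **(F2)** If $d(x,w)\le r$, then $w\in L_c(x)$ or $\phi_x(r)>\lambda(w)+c$.
* **(F3)** $\phi_y(r+d(x,y))\ge\phi_x(r)$.
* **(F4)** If $w\in L_c(x)$ and $y$ lies on a shortest $x$–$w$ path, then $w\in L_c(y)$.

**Lemma 4.** With high probability, $\tilde O(n^{1-t})$ vertices have level $t$, for every $t$, and $|L_c(x)|=\tilde O(n^c)$ for every $x$. In that case all lists $L_c$, with their distances, can be computed in time $\tilde O(mn^c)$.

*Proof.* The first claim is a Chernoff bound.

For the second, fix $x$ and $t$, and order the vertices by distance from $x$. If $t+c<1$, then with high probability one of the first $O(n^{t+c}\log n)$ vertices has level above $t+c$. Every level-$t$ member of $L_c(x)$ precedes it. If $t+c\ge1$, a prefix of this length contains all vertices. In either case, the prefix contains $O(n^c\log n)$ vertices of level $t$ with high probability. Sum over the $O(\log n)$ levels.

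The computation follows [TZ]. For each level, run a multi-source Dijkstra search from all vertices of at least that level. This lets us test whether $w\in L_c(x)$ given $d(x,w)$. Then run Dijkstra from each $w$, expanding only vertices $x$ with $w\in L_c(x)$. This is correct by (F4), and $x$ is expanded $|L_c(x)|$ times in total. ∎

We restart if a size bound fails. All stretch bounds below hold for every assignment of levels.

## 3. The oracle: proof of Theorem 1

Put $\gamma=p+q$, and consider a query pair at distance $D$. We show that either the query finds a short walk, or increasing the radius by $D$ raises $\phi$ by $\gamma$.

At radius $r$, the first way of finding a walk gives length about $4r$, so it is useful only in the lower half of the hierarchy. In the upper half there are few pairs of high-level vertices. There we can compute much longer lists during preprocessing and retain only those pairs.

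### Construction

We keep a hash table $H$ indexed by unordered vertex pairs. Each pair keeps the least value offered to it, and absent pairs have value $\infty$. There are two kinds of offers.

* **(E)** For all $x,y$ that are equal or adjacent, all $w\in L_0(x)$ and all $w'\in L_p(y)$, offer $d(w,x)+\ell(x,y)+d(y,w')$ to $\{w,w'\}$. Here $\ell(x,x)=0$.
* **(S)** For all $x$, all $w\in L_0(x)$ and all $w'\in L_\gamma(x)$ with $\lambda(w)+\lambda(w')\ge1-p$, offer $d(w,x)+d(x,w')$ to $\{w,w'\}$.

Entries of type (E) come from [KRV, CLKR]. Tables between sampled sets, as in (S), appear in [PR, AGH, KR25].

There are $\tilde O(mn^p)$ offers of type (E). There may be $\tilde O(n^{1+\gamma})$ offers of type (S), but they involve only $\tilde O(n^{1+p})$ distinct pairs. Indeed, levels $t,t'$ with $t+t'\ge1-p$ contribute $\tilde O(n^{2-t-t'})$ pairs.

We store $H$ and the lists $L_0$ and $L_q$ with their distances, and discard the other lists.

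Write $L_0^+(u)=L_0(u)\cup\{u\}$. A query $(u,v)$ with $u\ne v$ returns the minimum $\hat d$ of $d(u,w)+H(w,w')+d(w',v)$ over
$$(w,w')\in\big(L_q(u)\times L_0^+(v)\big)\ \cup\ \big(L_0^+(u)\times L_q(v)\big).$$
The space and time bounds follow from Lemma 4. Every finite candidate is the length of a $u$–$v$ walk, so $\hat d\ge D:=d(u,v)$.

### Stretch

Part (a) of the next lemma is a fractional form of the Two-Level Growth Lemma of [CLKR].

**Lemma 5.** Let $r\ge0$ and suppose $\phi_u(r+D)\le\phi_v(r)+\gamma$. Then:

* **(a)** $\hat d\le4r+3D$, using only entries of type (E).
* **(b)** $\hat d\le2r+2r'+D$ for every $r'\ge0$ with $\phi_v(r)+\phi_u(r')\ge1-p$.

The same holds with $u$ and $v$ exchanged.

*Proof.* Let $w'=\operatorname{top}(v,r)\in L_0(v)$.

(a) If $w'\in L_p(u)$, the entry for $\operatorname{top}(u,0)$ and $w'$ gives $\hat d\le2r+D$.

Otherwise, a shortest $u$–$v$ path has an edge $xy$, with $y$ on the side of $v$, such that $w'\in L_p(y)\setminus L_p(x)$. Let $w=\operatorname{top}(x,r+d(x,v))$. By (F2), $\lambda(w)>\lambda(w')+p$. We have $d(u,w)\le r+D$, and
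$$\phi_u(r+D)\le\lambda(w')+p+q<\lambda(w)+q .$$
So $w\in L_q(u)$ by (F2), and the query examines $(w,w')$. Each of $d(u,w)$, $d(w,x)$ and $\ell(x,y)+d(y,w')$ is at most $r+D$, while $d(w',v)\le r$. This proves (a).

(b) By (F2), $w'\in L_\gamma(u)$. Put $w=\operatorname{top}(u,r')$. Rule (S) at $u$ gives $H(w,w')\le r'+r+D$, and the query examines $(w,w')$. ∎

Let $R=\lceil(1-p)/\gamma\rceil$, and suppose for contradiction that $\hat d>(2R+1)D$. Call an endpoint $z\in\{u,v\}$ *$t$-rich* if $\phi_z(tD)\ge t\gamma$.

**Claim A.** Both endpoints are $i$-rich for every integer $i$ with $0\le i\le(R+1)/2$.

This is trivial for $i=0$. If one endpoint is $(i-1)$-rich and the other is not $i$-rich, Lemma 5(a) gives $\hat d\le(4i-1)D\le(2R+1)D$. The claim follows by induction.

**Claim B.** Suppose $z$ is $t$-rich and $R-t$ is a nonnegative integer. Then the other endpoint $z'$ satisfies $\phi_{z'}((t+1)D)>(t+1)\gamma$.

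If not, Lemma 5 applies with $r=tD$. There are two cases, and each contradicts our assumption on $\hat d$.

* If $2t+1\le R$, part (a) gives $\hat d\le(4t+3)D\le(2R+1)D$.
* If $2t+1>R$, then $R-t<(R+1)/2$, so $z'$ is $(R-t)$-rich by Claim A. Hence $\phi_z(tD)+\phi_{z'}((R-t)D)\ge R\gamma\ge1-p$. Part (b) gives $\hat d\le(2R+1)D$.

Apply Claim B for $t=0,1,\dots,R$, alternating endpoints. We obtain a vertex of level greater than $(R+1)\gamma\ge1$, which is impossible. So the stretch is at most $2R+1$.

### Stretch $k$

Let $p=q=1/k$. For odd $k$ we have $2R+1=k$.

For even $k$, use $R=(k-1)/2$. The proofs of Claims A and B need only $R\gamma\ge1-p$, which still holds. It therefore suffices to start the iteration at $t=1/2$. We do this with the ball-intersection idea of [PR, AGH].

First split each vertex into a path of zero-length edges, as in [AGH], so that there are $O(n)$ vertices and all degrees are $O(m/n)$. Add a third kind of offer: for every $u$, every $x\in L_p(u)$ and every edge $xy$, offer $d(u,x)+\ell(x,y)$ to $\{u,y\}$. There are $\tilde O(mn^p)$ such offers.

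Suppose neither endpoint is $\frac12$-rich, so that $\phi_u(D/2)<p$ and $\phi_v(D/2)<q$. A shortest path has an edge $xy$, in the order $u,x,y,v$, with $d(u,x)\le D/2$ and $d(y,v)\le D/2$. By (F2), $x\in L_p(u)$ and $y\in L_q(v)$. The pair $(u,y)$ then gives $\hat d=D$.

Otherwise, apply Claim B for $t=\frac12,\frac32,\dots,R$ to reach the same contradiction as before. This proves Theorem 1. ∎

## 4. The lower bound: proof of Theorem 2

In a graph of high girth, a short walk between two nearby vertices must contain their shortest path, which can then be charged to a table entry [KR26]. We use a random graph, in which many other short walks exist. We show that pivots can rarely lead to those walks, because describing all the pivots takes far fewer bits than there are edges.

### 4.1 The graph

Put $S=n^{1+p}$ and $T=n^q$. Choose $\varepsilon>0$ with $(\alpha+5)(p+q+2\varepsilon)<2$. Let $U$ and $X$ be disjoint sets of sizes
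$$N=\lceil n^{1-q-\varepsilon}\rceil,\qquad M=\lceil n^{1-p-\varepsilon}\rceil,$$
and put
$$a=n/N,\qquad b=n/M,\qquad g=ab,\qquad \pi=g/n,\qquad \theta=g^{(\alpha+5)/2}/n .$$
Then $\theta=n^{-\Omega(1)}$. For large $n$ we also have $g\le n^{1/3}$, $T\le a$ and $S+n=o(nb)$.

Let $G$ contain each pair in $U\times X$ independently with probability $\pi$. The expected degree is $a$ in $U$ and $b$ in $X$. At the end we add leaves to reach exactly $n$ vertices. They cannot help an oracle on pairs from $U$, since a leaf used as a pivot or in the table can be replaced by its neighbour.

Let $Y$ be the smaller of the two sides and $Y'$ the other. Vertices of $Y'$ have expected degree $s=\min(a,b)\le\sqrt g$. For $z\in Y'$, let $K_z$ be the $Y\times Y$ adjacency matrix of the clique on the neighbours of $z$, and put $K=\sum_zK_z$. Let $J$ be the all-ones matrix, $\Pi=J/|Y|$ and $P=I-\Pi$.

**Lemma 6.** With probability $1-o(1)$, the following hold.

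* **(G1)** Every degree is within a factor $2$ of its expectation. In particular, $G$ has $O(n)$ edges.
* **(G2)** For all vertices $w,w'$, possibly equal, the non-backtracking $w$–$w'$ walks of length at most $\alpha+3$ together use $O(1)$ edges.
* **(G3)** $\|PKP\|=O(\sqrt g\log n)$.

*Proof.* (G1) is a Chernoff bound.

(G2) Start from the vertices $w,w'$ and add the walks one edge at a time. Whenever a walk leaves the current subgraph along a new edge, follow it until it first reaches a vertex already seen. Call this piece an *ear*. Since the walk does not backtrack, all edges of the ear are new.

We count the expected number of sequences of $C$ ears. For each ear, its length $l\le\alpha+3$ and the positions of its ends among the vertices seen can be chosen in $O_C(1)$ ways. Its $l-1$ new vertices, together with the edges entering them, contribute factors alternating between $M\pi=a$ and $N\pi=b$. Its last edge contributes $\pi$. The product is at most $g^{l/2}\pi\le\theta$.

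Summed over $w,w'$, the expectation is $O_C(n^2\theta^C)$, which is $o(1)$ for a large constant $C$. So with probability $1-o(1)$ every pair has fewer than $C$ ears.

(G3) We use the matrix Bernstein inequality [Tro]. If $Z_i$ are independent, symmetric, mean-zero matrices of dimension at most $n$, with $\|Z_i\|\le B$ and $\|\sum_i\mathbb E Z_i^2\|\le V$, then
$$\Pr\Big[\big\|\sum_iZ_i\big\|\ge t\Big]\le2n\exp\Big(-\frac{t^2}{2V+2Bt/3}\Big).$$

Replace $K_z$ by $0$ when $\deg z>2s$. This changes nothing under (G1). The matrices $K_z$ are independent and have norm at most $2s$. Their distributions are invariant under permutations of $Y$, so
$$\mathbb EK_z=c_0(J-I),\qquad \mathbb EK_z^2=c_1I+c_2J .$$
Here $0\le c_0\le\pi^2$ and $c_2\ge0$. Also $c_1+c_2\le2s\pi$, because the diagonal entry of $K_z^2$ at $y$ is at most $2s$ and vanishes unless $y$ is adjacent to $z$.

Put $Z_z=PK_zP-\mathbb E[PK_zP]$. Then
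$$\mathbb EZ_z^2\preceq P\,\mathbb E[K_z^2]\,P\preceq2s\pi I .$$
Since $|Y'|\pi=g/s$, we may take $V=2g$ and $B=4s\le4\sqrt g$. Finally, $\|\mathbb E[PKP]\|\le n\pi^2\le1$. This gives (G3). ∎

### 4.2 Pivots link few pairs

An *assignment* $Q$ gives each vertex of $U$ a set of at most $T$ pivots in $U\cup X$. Distinct $u,v\in U$ are *linked* in a subgraph of $G$ if there are $w\in Q(u)$ and $w'\in Q(v)$ such that, with distances measured in that subgraph,
$$d(u,w)+d(w,w')+d(w',v)\le2\alpha\qquad\text{and}\qquad d(w,w')\le\alpha-1 .$$
This notion does not involve the table.

**Lemma 7.** Assume (G1) and (G3). For every assignment, $\tilde O(\theta N^2)$ ordered pairs are linked in $G$, and hence in any subgraph of $G$.

*Proof.* Let $\sigma=\|PKP\|$. We first show that for nonnegative vectors $f,f'$ and fixed $j\ge0$,
$$f^{\mathsf T}K^jf'\le O(g^j)\frac{\|f\|_1\|f'\|_1}{|Y|}+\sigma^j\|f\|_2\|f'\|_2 .\tag{1}$$

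The case $j=0$ is Cauchy–Schwarz. The matrix $K$ is symmetric and nonnegative, with row sums at most $4g$. Since $K=PKP+\Pi K+K\Pi-\Pi K\Pi$, we have $K\le PKP+8g\Pi$ entrywise.

Let $f''$ be the positive part of $Kf'-8g\Pi f'$. Then $\|f''\|_2\le\sigma\|f'\|_2$ and $\|f''\|_1\le4g\|f'\|_1$. Moreover,
$$f^{\mathsf T}K^jf'\le f^{\mathsf T}K^{j-1}f''+8g(4g)^{j-1}\frac{\|f\|_1\|f'\|_1}{|Y|}.$$
Induction proves (1).

Let $Q^+(u)$ be the set of vertices of $Y$ equal or adjacent to a pivot of $u$. Then $|Q^+(u)|\le2sT\le2g$. For $z\in Y$ define
$$f_r(z)=|\{u\in U:\ z\in Q^+(u),\ d(u,z)=r\}| .$$
We have $\|f_r\|_1\le2gN$. By (G1), $\|f_r\|_\infty=O(g^{(r+1)/2})$.

Suppose $u,v$ are linked through $w,w'$, and form the corresponding walk from three shortest paths. Let $z,z'$ be the first and last vertices of $Y$ on the middle path. If it has none, then $w=w'\in Y'$, and we take $z=z'$ to be a neighbour of $w$ on the walk.

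In both cases $z\in Q^+(u)$ and $z'\in Q^+(v)$. Writing $r=d(u,z)$, $2j=d(z,z')$ and $r'=d(z',v)$, we have
$$2j\le\alpha-1,\qquad r+2j+r'\le2\alpha,\qquad K^j(z,z')\ge1 .$$
So the number of linked pairs is at most the sum of $f_r^{\mathsf T}K^jf_{r'}$ over $O(1)$ such triples $(r,j,r')$. By (1) and $\|f\|_2^2\le\|f\|_1\|f\|_\infty$, each term is at most
$$O\Big(\frac{g^{j+2}N^2}{|Y|}\Big)+\tilde O\big(N g^{1+(r+2j+r'+2)/4}\big)\ \le\ \tilde O\Big(g^{(\alpha+3)/2}\Big(\frac{N^2}{|Y|}+N\Big)\Big).$$
Since $N\ge|Y|\ge n/g$, this is $\tilde O(\theta N^2)$. ∎

### 4.3 From arbitrary pairs to nearby pairs

A *wedge* is an ordered triple $(u,x,v)$ in which $u,v$ are distinct neighbours of $x\in X$. Under (G1), the number of wedges is between $nb/5$ and $4nb$.

Colour each edge red or blue independently and uniformly, and let $G_0$ be the blue subgraph. Let $Z_Q$ count the wedges $(u,x,v)$ such that $ux$ is blue, $xv$ is red, and $u,v$ are linked in $G_0$ under $Q$.

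**Lemma 8.** Some graph $G$ satisfies (G1)–(G3) and $\mathbb E[\max_QZ_Q]=o(nb)$, where the expectation is over the colouring.

*Proof.* Choose $0<\eta<\varepsilon$ with $\theta\le n^{-3\eta}$. Take both $G$ and the colouring at random. By Lemmas 6 and 7, with probability $1-o(1)$ the graph $G_0$ has two properties:

* its degrees are at most $2a$ in $U$ and at most $2b$ in $X$;
* for every $Q$, at most $n^{-2\eta}N^2$ ordered pairs are linked in it.

Condition on any such $G_0$, and on nothing else. The remaining pairs of $U\times X$ are then red edges independently, each with probability $(\pi/2)/(1-\pi/2)\le\pi$.

Fix $Q$. A red edge $xv$ contributes to $Z_Q$ the number of blue neighbours of $x$ that are linked to $v$. This number is determined by $G_0$ and is at most $2b$. So $Z_Q$ is a sum of independent variables in $[0,2b]$, and its mean is at most
$$\pi\cdot2a\cdot n^{-2\eta}N^2=2bn^{1-2\eta}.$$
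A Chernoff bound gives
$$\Pr[Z_Q\ge2bn^{1-\eta}]\le2^{-n^{1-\eta}}.$$

There are at most $(n+1)^{NT}=2^{\tilde O(n^{1-\varepsilon})}$ assignments. By a union bound, $\max_QZ_Q\le2bn^{1-\eta}$ with probability $1-o(1)$.

Under (G1) we always have $\max_QZ_Q\le4nb$. So the expectation of $\max_QZ_Q$ conditioned on (G1)–(G3) is $o(nb)$, and some $G$ is as required. ∎

### 4.4 Counting wedges

Fix the graph from Lemma 8, and fix one shortest path for each ordered pair of vertices in the same component. Suppose there is an $(S,T)$-table oracle of stretch $\alpha$, with pivots $Q$.

For each wedge $(u,x,v)$ we have $d(u,v)=2$. Choose pivots $w\in Q(u)$ and $w'\in Q(v)$ that attain the oracle's answer. Let $W_1,W_2,W_3$ be the fixed paths from $u$ to $w$, from $w$ to $w'$, and from $v$ to $w'$. Their total length is at most $2\alpha$. Over all wedges, at most $2S+n$ pairs $(w,w')$ occur.

Put each wedge in the first class that applies.

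1. **The vertex $x$ lies on $W_1$ or $W_3$.** If $x\in W_1$, it is the second vertex of that shortest path. So each $u$ has at most $T$ such neighbours $x$, and each $x$ has at most $2b$ neighbours $v$. With the symmetric case, there are at most $4NTb=o(nb)$ such wedges.

2. **$|W_1|+|W_3|\le\alpha+1$.** The walk from $w$ to $u$, then through $x$ to $v$, and then to $w'$ does not backtrack, since $W_1$ and $W_3$ avoid $x$. Its length is at most $\alpha+3$. By (G2), each pair $(w,w')$ accounts for $O(1)$ such wedges. The total is $O(S+n)=o(nb)$.

3. **$W_2$ contains both edges $ux$ and $xv$.** Since $|W_2|\le2\alpha$, each pair $(w,w')$ again accounts for $O(1)$ wedges. The total is $o(nb)$.

4. **All other wedges.** Here $|W_2|\le\alpha-1$, and one of the two wedge edges lies on none of the three paths. With probability at least $2^{-2\alpha-2}$, that edge is red while the other wedge edge and all three paths are blue. Then the wedge or its reverse is counted by $Z_Q$. So this class has size $O(\mathbb EZ_Q)=o(nb)$.

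The four classes contain $o(nb)$ wedges in total, but there are at least $nb/5$ wedges. This contradiction proves Theorem 2. ∎

## 5. Fast preprocessing: proof of Theorem 3

We now omit the entries of type (S). As in [CLKR], we pair a low level at one endpoint with a high level at the other. The new step is to run the Thorup–Zwick alternation between two interior points of the shortest path.

Let $p=1/k$ and fix $\beta\in(0,\frac12]$. Put
$$q_1=2\beta p,\qquad q_2=\frac{\beta p}{1-\beta},\qquad h=2p+\frac p{1-\beta}.$$
Both $q_1$ and $q_2$ are at most $p$. Build the lists $L_0,L_{q_1},L_{q_2},L_p$ and the entries of type (E), in time $\tilde O(mn^p)$.

The query examines the pairs of Section 3 with $q=p$. It also examines $L_{q_1}(u)\times L_{q_2}(v)$ and $L_{q_2}(u)\times L_{q_1}(v)$. This takes time $\tilde O(n^p+n^{q_1+q_2})$.

We show that the stretch is at most $4/h+9$. Both parts of the theorem follow:

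* $\beta=\frac12$ gives $h=4p$ and $q_1+q_2=2p$.
* $\beta=1-1/\sqrt2$ gives $h=(2+\sqrt2)p$ and $q_1+q_2=p$.

If $D=0$, Lemma 5(a) with $r=0$ gives $\hat d=0$. Otherwise, scale so that $D=1$. Suppose for contradiction that $\hat d>4\rho+9$ for some $\rho>1/h$. Choose $\varepsilon\in(0,1)$ with $\rho h>1+\varepsilon$.

View a shortest $u$–$v$ path as a continuous segment. The definitions of $\phi_x$ and $L_c(x)$, and facts (F1)–(F4), extend to its points $x$. Only vertices have levels, and every ball used below contains a vertex. Applying (F4) to the ends of the edge containing $x$, rule (E) gives
$$H(w,w')\le d(w,x)+d(x,w')\qquad\text{for }w\in L_0(x),\ w'\in L_p(x).\tag{2}$$

For $z\in\{u,v\}$ define, with $\min\emptyset=\infty$,
$$\Gamma_z(t)=\min\{\delta\ge0:\ \phi_z(t+\delta)>\phi_z(t)+q_1\},\qquad \delta_z(r)=\min\Big\{\beta,\ \sup_{0\le t\le r}\Gamma_z(t)\Big\}.$$
The function $\delta_z$ is nondecreasing. It is positive because $\phi_z$ is a right-continuous step function. Put $\bar\delta=(\delta_u+\delta_v)/2$.

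**Growth at small radii.** Let $0\le s<\rho$.

* If $\delta_z(s)<\beta$, then $\phi_z$ gains at least $q_1$ between $s$ and $s+\delta_z(s)$.
* If $\delta_z(s)=\beta$, apply Lemma 5(a) at radii $s$ and $s+1$, once in each direction. Since $\hat d>4(s+1)+3$, the function $\phi_z$ gains at least $4p=2q_1/\beta$ between $s$ and $s+2$.

In both cases the gain is at least the integral of $q_1/\delta_z$ over the step. Steps have length between $\delta_z(0)$ and $2$. Iterating from $s=0$ gives $\phi_z(\rho+2)\ge\int_0^\rho q_1/\delta_z(r)\,dr$. By convexity,
$$\max_z\phi_z(\rho+2)\ge\int_0^\rho\frac{q_1}{\bar\delta(r)}\,dr.\tag{3}$$

**Growth at large radii.** For $s\ge0$ put
$$\tau_z(s)=\tfrac{1-\varepsilon}{2}\,\delta_z(\max\{\rho-s,0\}),\qquad r(s)=\rho+4+s-\tau_u(s)-\tau_v(s).$$
Let $x_z(s)$ be the point of the path at distance $\tau_z(s)$ from $z$, and define
$$\Psi(s)=\max_z\phi_{x_z(s)}(r(s)).$$
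The functions $\tau_z$ are nonincreasing and at most $\frac14$. So (F3) gives $\Psi(0)\ge\max_z\phi_z(\rho+2)$, and also
$$\Psi(s+\Delta)\ge\phi_{x_z(s)}(r(s)+\Delta)\qquad\text{for both }z\text{ and all }\Delta\ge0.\tag{4}$$

Fix $s<\rho$. Write $x=x_u(s)$, $y=x_v(s)$ and $\tau_z=\tau_z(s)$. By symmetry, assume that $w'=\operatorname{top}(y,r(s))$ has level $\Psi(s)$.

Since $2\tau_u<\delta_u(\rho-s)$, there is $t\le\rho-s$ with $\phi_u(t+2\tau_u)\le\phi_u(t)+q_1$. Let $w=\operatorname{top}(x,t+\tau_u)$. Then $\lambda(w)\ge\phi_u(t)$ and $d(u,w)\le t+2\tau_u$, so $w\in L_{q_1}(u)$ by (F2).

If $w'$ belonged to both $L_p(x)$ and $L_{q_2}(v)$, then (2) would give
$$\hat d\le1+2d(x,w)+2d(y,w')\le1+2(\rho-s+\tau_u)+2r(s)\le4\rho+9 .$$
So one of the following holds.

* $w'\notin L_p(x)$. By (F2) and (4), $\Psi$ gains at least $p$ over a step of length $d(x,y)=1-\tau_u-\tau_v$.
* $w'\notin L_{q_2}(v)$. By (F2), $\phi_v(r(s)+\tau_v)>\Psi(s)+q_2$. Since $2\tau_v\le\beta$, (F3) and (4) show that $\Psi$ gains at least $q_2$ over a step of length $\beta$.

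The function $\kappa(s)=p/(1-\tau_u(s)-\tau_v(s))$ is nonincreasing and at most $p/(1-\beta)=q_2/\beta$. So in both cases the gain is at least the integral of $\kappa$ over the step. Every step has length at least $\beta$. Iterating until $s\ge\rho$, and using that levels are at most $1$, we get
$$1\ge\Psi(0)+\int_0^\rho\kappa(s)\,ds.\tag{5}$$

**Combining the two ranges.** Since $\bar\delta\le\frac12$, we have $1-(1-\varepsilon)\bar\delta\le(1+\varepsilon)(1-\bar\delta)$. Substituting $r=\rho-s$ in (5) and using (3) gives
$$1\ge\frac1{1+\varepsilon}\int_0^\rho\Big(\frac{q_1}{\bar\delta(r)}+\frac p{1-\bar\delta(r)}\Big)\,dr .$$
On $(0,\beta]$, the function $q_1/\delta+p/(1-\delta)$ has derivative at most $-2p/\beta+4p\le0$. It is therefore at least its value at $\beta$, which is $h$. Hence $1\ge\rho h/(1+\varepsilon)>1$, a contradiction. This proves Theorem 3. ∎
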